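\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddc}{dd^c}
\newcommand{\vol}{\,d\mu_g}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathcal Q}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\title[Averaged Ricci pinching on K\"ahler manifolds]{Averaged Ricci pinching on complete K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
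\begin{document}
\begin{abstract}
We show that a connected complete K\"ahler manifold of complex dimension
at least two with nonnegative Ricci curvature is compact or Ricci-flat
if its Ricci curvature is pinched on average. It suffices that, over each
large ball $B(o,r)$, the integral of the smallest Ricci eigenvalue be at
least $\kappa(r)$ times that of the largest, where $\kappa$ is
nonincreasing and $\int^\infty\kappa(r)\,dr/r=\infty$. The divergence
condition is sharp. This replaces the pointwise pinching in the theorems
of Yin, Deng--Ji and Pang by an integral inequality, with no assumption on
bisectional curvature, volume growth or the top Ricci integral. The proof
bounds averages of the smallest Ricci eigenvalue by a sublinear power of
averages of the scalar curvature. It combines a Gram determinant estimate
for anticanonical sections with Bochner estimates off sets of small capacity.
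\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A complete manifold is compact if its Ricci curvature exceeds a positive
constant. Hamilton asked whether, in dimension three, the scale-invariant
condition
\begin{equation}\label{eq:pointwise}
 \Ric_{\min}\geq\kappa\Ric_{\max}\geq0,
\end{equation}
with a constant $\kappa>0$, has the same effect unless the metric is flat.
Here $\Ric_{\min}$ and $\Ric_{\max}$ are the extreme Ricci eigenvalues.
The answer is yes, by Lott \cite{Lott}, Deruelle--Schulze--Simon
\cite{DSS} and Lee--Topping \cite{LeeTopping}. In higher real dimensions
there are noncompact examples with $\Ric>0$ \cite[Theorem~A]{Yin2}.

For noncompact K\"ahler manifolds of complex dimension $n\geq2$, Liu and
Ni \cite{LiuNi} deduced flatness from \eqref{eq:pointwise}, nonnegative
bisectional curvature and Euclidean volume growth. Yin
\cite[Theorem~1.1]{Yin1} showed that the volume hypothesis is unnecessary.
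Deng and Ji \cite[Theorem~1.1]{DengJi} obtained Ricci flatness from
\eqref{eq:pointwise} alone, and Yin \cite[Theorem~D(1)]{Yin2} extended this
to certain incomplete manifolds. Pang \cite[Theorem~1.2]{Pang} allowed
$\kappa$ to be a nonincreasing function of the distance. Assuming
$\Ric\geq0$ and $\int_M\rho^n<\infty$, where $\rho$ is the Ricci form, he
proved that $\int^\infty\kappa(r)\,dr/r=\infty$ is the exact condition for
rigidity. The finiteness assumption can fail when $\Ric>0$, by an example
of Liu and Zhu \cite{LiuZhu}.

All these theorems require pinching at every point outside a compact set.
We prove that it is enough to compare the integrals of the two eigenvalues.

\begin{theorem}\label{thm:main}
Let $(M^n,g,J)$ be a connected complete K\"ahler manifold of complex
dimension $n\geq2$ with $\Ric\geq0$, and let $o\in M$. Let
$\kappa:[1,\infty)\to(0,\infty)$ be nonincreasing, with
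\begin{equation}\label{eq:dini}
 \int_1^\infty\kappa(r)\frac{dr}{r}=\infty.
\end{equation}
Suppose that for all sufficiently large $r$,
\begin{equation}\label{eq:pinching}
 \int_{B(o,r)}\Ric_{\min}\vol\geq\kappa(r)\int_{B(o,r)}\Ric_{\max}\vol.
\end{equation}
Then $M$ is compact or Ricci-flat.
\end{theorem}

To our knowledge this is new even for constant $\kappa$. Condition
\eqref{eq:pinching} allows the Ricci tensor to be nonzero and degenerate
on open sets arbitrarily far from $o$. For constant $\kappa$ it holds, for
example, whenever \eqref{eq:pointwise} is satisfied on a set carrying a
fixed positive fraction of the scalar curvature integral of each large
ball. If the bisectional curvature is nonnegative, Ricci flatness implies
flatness, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Yin1}. It
also contains the theorem of Deng--Ji and Pang's vanishing statement; see
Corollary~\ref{cor:exterior}. Condition \eqref{eq:dini} cannot be weakened,
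by Proposition~\ref{prop:examples}.

The main difficulty is to bound the integral of $\Ric_{\min}$ from above.
The Bochner formula does this only away from a small exceptional set, and
without pointwise pinching the curvature might concentrate on that set.
We prove two estimates that assume no pinching. Let $R$ be the scalar
curvature. For a ball $B$ of radius $r$ and volume $|B|$, put
\begin{equation}\label{eq:NE}
 N(B)=\frac{r^2}{|B|}\int_B\Ric_{\min}\vol,\qquad
 E(B)=\frac{r^2}{|B|}\int_BR\vol,
\end{equation}
and let $tB$ be the concentric ball of radius $tr$.

\begin{theorem}\label{thm:estimates}
Let $M^n$, $n\geq2$, be a connected complete noncompact K\"ahler manifold
with $\Ric\geq0$. There are constants $C$ and $\ell_0$, depending only on
$n$, with the following properties.
\begin{enumerate}
\item[(i)] Every ball $B$ satisfies $N(B)\leq C(1+E(2B))^{14/15}$.
\item[(ii)] If $\Ric>0$ at some point of a ball $B_0$, there is a constant
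$C_0$, depending on $M$ and $B_0$, such that for all integers $T\geq0$ and
$\ell\geq\ell_0$,
\begin{equation}\label{eq:global}
 \sum_{i=0}^TN(2^iB_0)\leq
 C_0\Bigl(\frac1\ell\sum_{i=0}^{T+\ell}E(2^iB_0)\Bigr)^{29/30}.
\end{equation}
\end{enumerate}
\end{theorem}

The exponents are not claimed to be optimal. What matters is that they are
less than one, and that \eqref{eq:global} bounds a sum by a power of a mean.

We first estimate the top Ricci integral on the sublevel sets of a
potential of $R$; see Proposition~\ref{prop:mass}. This integral produces
many holomorphic sections of powers of the anticanonical bundle. Their
Gram determinant must grow at a definite rate from each scale to the
next, while the potential limits the total growth. The use of Gram
determinants across scales comes from the dimension estimates of
Colding--Minicozzi \cite{CM} and Li \cite{Li}. Comparing a count of
sections with a pointwise bound for their Bergman density is the idea
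behind the holomorphic Morse inequalities of Demailly \cite{Dem85}, in
the form given by Berman \cite{Berman}.

Next, the almost-cone estimate of Cheeger--Colding \cite{CC} bounds the
integral of $\Ric_{\min}$ off a set of small capacity in terms of the drop
in the volume ratio. Proposition~\ref{prop:capacity}, an inequality of
Fefferman--Phong type \cite{Fef}, bounds the integral over that set by its
capacity times a sublinear power of an $L^n$ norm. Sublinearity lets us
sum over all levels of the potential, and Theorem~\ref{thm:estimates}
follows. The closest earlier argument is \cite[Propositions~2.1 and 3.1]{Pang}.
There the ball integrals of $\Ric_{\min}$ and $R$ are compared under
Euclidean volume growth and further curvature assumptions, using a volume
deficit and a global $L^n$ or quadratic decay bound. No such bound is
available here.

Section~\ref{sec:preliminaries} collects notation and potential estimates.
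Section~\ref{sec:mass} treats anticanonical sections, and
Section~\ref{sec:bochner} proves the Bochner and capacity estimates.
Theorem~\ref{thm:estimates} is proved in Section~\ref{sec:sublinear}.
Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main} and shows that
it is sharp.

\section{Geometric and analytic preliminaries}\label{sec:preliminaries}

\subsection{Conventions}
In Sections~\ref{sec:preliminaries}--\ref{sec:sublinear}, $M$ is as in
Theorem~\ref{thm:estimates}. The positive constants $c,C$ depend only on
$n$ and may vary from line to line. Balls are open, and integrals of
functions are taken against $d\mu_g$. We write $\omega$ for the K\"ahler
form, $\ddc=\ii\partial\bar\partial$, $\Delta=\operatorname{div}\nabla$
and $\lambda=\Ric_{\min}$. Then
\begin{equation}\label{eq:algebra}
 \rho^n\geq n!\,\lambda^n\vol,\qquad R\leq2n\Ric_{\max}.
\end{equation}
Let $L=K_M^{-1}$ carry the metric induced by $g$. If a local holomorphic
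frame of $L$ has squared norm $e^{-\varphi}$, then
\begin{equation}\label{eq:curvature}
 \ddc\varphi=\rho,\qquad\Delta\varphi=R.
\end{equation}

For a ball $B$ of radius $r$ we use the scale-invariant quantities
\[
 A(B)=\frac{r^2}{|B|^{1/n}},\qquad
 \av f_B=\frac{r^2}{|B|}\int_Bf,\qquad
 \Q_B(F)=\frac1{|2B|}\int_{2B}\bigl(r^2|\nabla F|^2+F^2\bigr).
\]
Thus $N(B)=\av\lambda_B$ and $E(B)=\av R_B$. For $f\geq0$ and
$Z\subset B$, H\"older's inequality reads
\begin{equation}\label{eq:holder}
 \av{f\one_Z}_B\leq A(B)\norm f_{L^n(B)}\bigl(|Z|/|B|\bigr)^{1-1/n}.
\end{equation}

\subsection{Comparison and Sobolev inequalities}
By Bishop--Gromov comparison, $A(tB)$ is nondecreasing in $t$, and
\begin{equation}\label{eq:doubling}
 A(2B)\leq4A(B),\qquad(1+c)|B|\leq|2B|\leq4^n|B|.
\end{equation}
The lower bound holds because $M$ is noncompact, so that $2B\setminus B$
contains a ball of radius $r/2$. For $s\leq r$, the ball $B$ can be covered
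by balls of radius $s$ centered in $B$ with overlap at most $C$.

We use the following standard consequences of $\Ric\geq0$. For
$F\in H^1(B)$ with mean $F_B$,
\begin{gather}
 \int_B|F-F_B|^2\leq Cr^2\int_B|\nabla F|^2,\label{eq:poincare}\\
 \Bigl(\frac1{|B|}\int_B|F|^{\frac{2n}{n-1}}\Bigr)^{1-1/n}
 \leq\frac C{|B|}\int_B\bigl(r^2|\nabla F|^2+F^2\bigr);\label{eq:sobolev}
\end{gather}
see \cite{MS,SC}. Applying \eqref{eq:poincare} on $2B$ and using
\eqref{eq:doubling} gives $\int F^2\leq Cr^2\int|\nabla F|^2$ for
$F\in H^1_0(B)$. Moser iteration gives the mean value inequality
\begin{equation}\label{eq:mean-value}
 G(x)\leq\frac C{|B(x,s)|}\int_{B(x,s)}G
\end{equation}
for Lipschitz $G\geq0$ with $\Delta G\geq-4ns^{-2}G$ weakly on $B(x,s)$.
Harmonic functions satisfy the scale-invariant gradient and Harnack
estimates of \cite{CY}. If $b$ is bounded and $1$-Lipschitz, then
$|\nabla e^{t\Delta}b|\leq1$ by the Bochner formula, and
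$|e^{t\Delta}b-b|\leq C\sqrt t$ by the Gaussian bound of \cite{LY}.
Finally, by \cite[Theorem~6.33]{CC} each ball has a smooth cutoff $\chi$ with
\begin{equation}\label{eq:cutoff}
 0\leq\chi\leq1,\quad\chi=1\text{ on }B,\quad
 \operatorname{supp}\chi\subset\tfrac32B,\quad
 r|\nabla\chi|+r^2|\Delta\chi|\leq C.
\end{equation}

\subsection{Dirichlet potentials}
The next lemma is the usual truncation estimate for measure data \cite{BG}.

\begin{lemma}\label{lem:potential}
Let $B$ have radius $r$. Suppose that $v\in H^1_0(B)$ and that
$-\Delta v=\nu$ is a finite nonnegative measure on $B$. Put
$e=r^2\nu(B)/|B|$. Then $v\geq0$, and for all $t>0$,
\begin{equation}\label{eq:potential}
 \frac{r^2}{|B|}\int_B|\nabla\min(v,t)|^2\leq te,\qquad
 \frac1{|B|}\int_B\bigl(v+r|\nabla v|\bigr)\leq Ce.
\end{equation}
\end{lemma}
\begin{proof}
The weak maximum principle gives $v\geq0$, and testing with $\min(v,t)$
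gives the first estimate. The Sobolev inequality then yields
$|\{v>t\}|\leq C(e/t)^{n/(n-1)}|B|$. Hence
\[
 |\{r|\nabla v|>s\}|\leq\bigl(te/s^2+C(e/t)^{n/(n-1)}\bigr)|B|.
\]
We may assume $e>0$. For $t=e(s/e)^{(2n-2)/(2n-1)}$ the right side is at
most $C(e/s)^{2n/(2n-1)}|B|$. Both exponents exceed one, so integrating
the two distribution functions gives the second estimate.
\end{proof}

Let $u_B\in H^1_0(B)$ be the solution of $-\Delta u_B=R$. It is smooth and
nonnegative in $B$.

\begin{lemma}\label{lem:telescope}
For every integer $\ell\geq2$,
\[
 u_{2^\ell B}\leq u_{2B}+C\sum_{j=2}^\ell E(2^jB)\qquad\text{on }B.
\]
\end{lemma}
\begin{proof}
The difference $u_{2^jB}-u_{2^{j-1}B}$ is harmonic and nonnegative on
$2^{j-1}B$. By Harnack's inequality its supremum on $2^{j-2}B$ is at most
$C$ times the mean of $u_{2^jB}$ there. This mean is at most $CE(2^jB)$
by \eqref{eq:potential} and \eqref{eq:doubling}. Sum over $j$.
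\end{proof}

\section{The Ricci integral on sublevel sets}\label{sec:mass}

This is the only part of the proof of Theorem~\ref{thm:estimates} that
uses the complex structure.

\subsection{Holomorphic anticanonical sections}
We use the $L^2$ estimate in the following form
\cite[Th\'eor\`eme~4.1]{Dem82}. Let $H$ be a Hermitian holomorphic line
bundle with semipositive curvature on a complete K\"ahler manifold. Let
$w$ be a compactly supported smooth $\bar\partial$-closed $H$-valued
$(n,1)$-form, and suppose that the curvature is at least $a\omega$, $a>0$,
on its support. Then $w=\bar\partial v$ with
$\norm v_{L^2}^2\leq a^{-1}\norm w_{L^2}^2$.

\begin{lemma}\label{lem:sections}
Let $O\Subset M$ be nonempty and open, with $\rho>0$ on $\overline O$. For
all large $k$ there is a finite-dimensional space $W_k$ of $L^2$
holomorphic sections of $L^k$ such that
\begin{equation}\label{eq:sections}
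 \dim W_k\geq ck^n\int_O\rho^n,\qquad
 \int_O|\sigma|^2\geq\frac14\int_M|\sigma|^2\quad(\sigma\in W_k).
\end{equation}
\end{lemma}
\begin{proof}
At each point of $O$ choose centered holomorphic coordinates $z$ and a
frame of $L$ whose weight is $\varphi=|z|^2+O(|z|^3)$. On a sufficiently
small coordinate ball $\{|z|<\eta\}$ we have
$\frac12|z|^2\leq\varphi\leq2|z|^2$. Near $\overline O$ the form $\rho$ is
a K\"ahler metric, and small coordinate balls are comparable to its metric
balls. Apply the Vitali covering lemma to a compact subset of $O$ carrying
half of $\int_O\rho^n$. We obtain finitely many disjoint coordinate balls
$U_a\Subset O$ as above, whose radii satisfy
$\sum_a\eta_a^{2n}\geq c\int_O\rho^n$.

Fix one of them, of radius $\eta$. Let $\zeta$ be a cutoff supported in it
and equal to one for $|z|\leq\eta/2$. Let $p$ be a polynomial of degree at
most $k\eta^2/100$. Its homogeneous components are orthogonal on Euclidean
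balls centered at zero, so for Lebesgue measure
\[
 \int_{|z|<\eta}|p|^2\leq8^{2n+k\eta^2/50}\int_{|z|<\eta/8}|p|^2.
\]
We have $\varphi\geq\eta^2/8$ on the support of $\bar\partial\zeta$, and
$\varphi\leq\eta^2/32$ for $|z|<\eta/8$. Since
$3/32-(\log8)/50>1/20$, the section $\zeta p$ of $L^k$ satisfies
\begin{equation}\label{eq:almost-holomorphic}
 \norm{\bar\partial(\zeta p)}_{L^2}^2
 \leq C'e^{-k\eta^2/20}\norm{\zeta p}_{L^2}^2,
\end{equation}
with $C'$ independent of $k$ and $p$.

Let $W_k'$ be the direct sum of these spaces over all $U_a$. Its dimension
is at least $ck^n\sum_a\eta_a^{2n}$. Let $\Pi$ be the orthogonal
projection onto the $L^2$ holomorphic sections. We apply the $L^2$
estimate to $L^k=K_M\otimes L^{k+1}$. The curvature $(k+1)\rho$ is
semipositive on $M$ and uniformly positive on $\overline O$. By
\eqref{eq:almost-holomorphic}, for large $k$,
\[
 \norm{\tau-\Pi\tau}_{L^2}\leq\tfrac12\norm\tau_{L^2}
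 \qquad(\tau\in W_k').
\]
Thus $\Pi$ is injective on $W_k'$. Since $\tau$ is supported in $O$,
$\norm{\Pi\tau}_{L^2(O)}\geq\frac12\norm\tau_{L^2}
\geq\frac12\norm{\Pi\tau}_{L^2}$. Take $W_k=\Pi W_k'$.
\end{proof}

\subsection{Growth of the Gram determinant}

\begin{proposition}\label{prop:mass}
There is an integer $\ell_0=\ell_0(n)\geq2$ with the following property.
Let $B$ be a ball, $\ell\geq\ell_0$ and $u=u_{2^\ell B}$. Then for every $D>0$,
\begin{equation}\label{eq:mass}
 \Bigl(\int_{B\cap\{u<D\}}\rho^n\Bigr)^{1/n}
 \sum_{j=0}^\ell A(2^jB)\leq CD.
\end{equation}
\end{proposition}
\begin{proof}
Let $O\Subset B\cap\{u<D\}\cap\{\rho>0\}$ be nonempty and open, and put
$m=\int_O\rho^n$. By exhaustion it suffices to prove \eqref{eq:mass} with
$m$ in place of the integral. Take $W_k$ from Lemma~\ref{lem:sections} and
put $q=\dim W_k$. Let $r$ be the radius of $B$ and $b$ the distance from
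its center. Set
\[
 \xi=c_*m^{1/n},\qquad a_j=\xi\,|2^jB|^{-1/n}\quad(0\leq j\leq\ell),
\]
where $c_*=c_*(n)$ is chosen below. For $a\in[a_\ell,a_0]$ define a norm
on $W_k$ by
\[
 \norm\sigma_a^2=\int_{2^\ell B}|\sigma|^2e^{-k(u+ab^2)}.
\]
Let $\mathcal D(a)$ be the determinant of its Gram matrix in an
$L^2(M)$-orthonormal basis. From $u\geq0$ and \eqref{eq:sections},
\begin{equation}\label{eq:det-ends}
 \log\mathcal D(a_\ell)\leq0,\qquad
 \log\mathcal D(a_0)\geq-q\bigl(kD+k\xi A(B)+\log4\bigr).
\end{equation}

By \eqref{eq:curvature} and $\Delta u=-R$, the function
$\log(|\sigma|^2e^{-ku})$ is subharmonic for $\sigma\ne0$. Laplacian
comparison gives $\Delta b^2\leq4n$. Therefore the locally Lipschitz
function $G=|\sigma|^2e^{-k(u+ab^2)}$ satisfies $\Delta G\geq-4nkaG$
weakly. Apply \eqref{eq:mean-value} with $s=(ka)^{-1/2}$. If $k$ is large,
then for all $a\in[a_\ell,a_0]$ and $x\in2^{\ell-1}B$ the ball $B(x,s)$
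lies in $2^\ell B$ and has at least half its Euclidean volume. Hence
$G(x)\leq C(ka)^n\norm\sigma_a^2$.

For a basis $\sigma_1,\ldots,\sigma_q$ orthonormal in $\norm\cdot_a$, put
$\mathcal B_a=\sum_i|\sigma_i|^2e^{-k(u+ab^2)}$. Its value at $x$ is the
maximum of $G(x)$ over sections of unit norm. Consequently
\begin{equation}\label{eq:bergman}
 \mathcal B_a\leq C(ka)^n\ \text{ on }2^{\ell-1}B,\qquad
 \int_{2^\ell B}\mathcal B_a=q.
\end{equation}
Let $0\leq j<\ell$ and $a\in[a_{j+1},a_j]$. The integral of $\mathcal B_a$
over $2^jB$ is at most $Cc_*^nk^nm$. By \eqref{eq:sections} we can fix
$c_*$ so that this is at most $q/2$. At least half of the mass of
$\mathcal B_a$ then lies in $\{b\geq2^jr\}$, and
\[
 -\frac d{da}\log\mathcal D(a)=k\int_{2^\ell B}b^2\mathcal B_a
 \geq\frac{kq}2(2^jr)^2.
\]
By \eqref{eq:doubling}, $a_j-a_{j+1}\geq ca_j$. Also
$(2^jr)^2a_j=\xi A(2^jB)$. Integrating from $a_\ell$ to $a_0$ and using
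\eqref{eq:det-ends}, we obtain
\[
 c\,\xi\sum_{j=0}^{\ell-1}A(2^jB)\leq D+\xi A(B)+\frac{\log4}k.
\]
Let $k\to\infty$. The sum is at least $\ell A(B)$, so the term $\xi A(B)$
is absorbed when $\ell\geq\ell_0(n)$. The term $j=\ell$ can be added
because $A(2^\ell B)\leq4A(2^{\ell-1}B)$.
\end{proof}

\section{The smallest Ricci eigenvalue and capacity}\label{sec:bochner}

\subsection{Two Bochner estimates}
The first estimate holds on every ball, without any smallness assumption.

\begin{lemma}\label{lem:bochner}
Let $f$ be measurable with $0\leq f\leq\lambda$. If
$A(B)\norm f_{L^n(B)}\leq P$ and $P\geq1$, then $\av f_B\leq CP^{4/5}$.
\end{lemma}
\begin{proof}
Rescale so that $B$ has radius one. Choose $p$ at distance three from its
center, and put $b=\min(d(p,\cdot),5)$ and $b_t=e^{t\Delta}b$. Let $\chi$
be as in \eqref{eq:cutoff}. On $2B$ we have $|\nabla b|=1$ almost
everywhere and $\Delta b\leq2n-1$. Testing the nonnegative measure
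$2n-1-\Delta b$ with $\chi$ shows that $\chi\Delta b$ has total variation
at most $C|B|$. Integration by parts gives
\[
 \int\chi\bigl(1-\nabla b\cdot\nabla b_t\bigr)
 =\int\chi\,\nabla b\cdot\nabla(b-b_t)\leq C\sqrt t\,|B|.
\]
The integrand on the left is nonnegative. Thus
$Z_t=B\cap\{|\nabla b_t|<1/2\}$ has volume at most $C\sqrt t\,|B|$.

The Bochner formula gives
$(\Delta-\partial_t)|\nabla b_t|^2\geq2\lambda|\nabla b_t|^2$. For
$0<\eta\leq1$, multiply by $\chi$ and integrate over
$M\times[\eta^2,2\eta^2]$. Since $|\nabla b_t|\leq1$, there is a $t$ in
this interval with $\int\chi\lambda|\nabla b_t|^2\leq C\eta^{-2}|B|$. Use
this on $B\setminus Z_t$, and use \eqref{eq:holder} on $Z_t$. As
$1-1/n\geq1/2$,
\[
 \av f_B\leq C\eta^{-2}+CP\eta^{1/2}.
\]
Take $\eta=P^{-2/5}$.
\end{proof}

The second estimate follows the construction in \cite[Section~4]{CC}. We
give the proof because we need linear dependence on
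\begin{equation}\label{eq:delta}
 \delta(B)=\log\frac{A(8B)}{A(\frac12B)}\geq0.
\end{equation}

\begin{lemma}\label{lem:cone}
For every ball $B$ there is $F\in H^1(2B)$ such that
\[
 \Q_B(F)\leq C\delta(B),\qquad
 \av{\lambda\one_{\{F<1\}\setminus\frac12B}}_B\leq C\delta(B).
\]
\end{lemma}
\begin{proof}
Rescale so that $B$ has radius one. Let $b$ be the distance from its
center, $V(s)=|sB|$ and $\delta=\delta(B)$. Consider the nonnegative
measure $\nu=4n-\Delta b^2$. Test it with $\zeta(b)$, where
$\zeta(t)=\int_{\max(t,4)}^8s^{-2n-1}ds$ for $t\leq8$ and $\zeta(t)=0$
otherwise. The coarea formula gives
\[
 \int\zeta(b)\,d\nu=-2\int_4^8\bigl(s^{-2n}V(s)\bigr)'ds
 =2\bigl(A(4B)^{-n}-A(8B)^{-n}\bigr).
\]
Hence $\nu(4B)\leq C\delta|B|$.

Let $v\in H^1_0(4B)$ solve $-\Delta v=\nu$, and put $h=b^2-v$. Then
$\Delta h=4n$ and $h\leq16$. If $w\in H^1_0(4B)$ solves $-\Delta w=4n$, the
maximum principle gives $h\geq-w$. The $L^1$ estimate in
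\eqref{eq:potential} gives $w\leq C$ by duality. Thus $h$ and $v$ are
bounded by $C$. The gradient estimate, applied to the harmonic function
$h(x)-2nt^2$ on $4B\times\R$, gives $|\nabla h|\leq C$ on $3B$. By
Lemma~\ref{lem:potential}, with $t$ an upper bound for $v$,
\begin{equation}\label{eq:v-small}
 \int_{4B}\bigl(v+|\nabla v|+|\nabla v|^2\bigr)\leq C\delta|B|.
\end{equation}

Put $G=|\nabla h|^2-4b^2=|\nabla v|^2-2\nabla b^2\cdot\nabla v$. This
function is bounded by $C$ on $3B$, so \eqref{eq:v-small} gives
$\int_{3B}(|G|+G^2)\leq C\delta|B|$. The function
$G+4v=|\nabla h|^2-4h$ is smooth, and the Bochner formula reads
\[
 \tfrac12\Delta(G+4v)=|\nabla^2h-2g|^2+\Ric(\nabla h,\nabla h).
\]
Integrating against the cutoff \eqref{eq:cutoff} of $2B$ yields
\begin{equation}\label{eq:hessian}
 \int_{2B}\bigl(|\nabla^2h-2g|^2+\lambda|\nabla h|^2\bigr)\leq C\delta|B|.
\end{equation}
Since $\nabla G=2(\nabla^2h-2g)\nabla h-4\nabla v$, the function $F=2|G|$
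satisfies $\Q_B(F)\leq C\delta$. Where $b\geq1/2$ and $F<1$, we have
$|\nabla h|^2\geq1/2$. The second assertion therefore follows from
\eqref{eq:hessian}.
\end{proof}

\subsection{A sublinear capacity inequality}
From now on $\theta=1/15$. H\"older's inequality and \eqref{eq:sobolev}
would give the next estimate with $P$ in place of $P^{1-\theta}$. The gain
comes from applying Lemma~\ref{lem:bochner} at one intermediate scale.

\begin{proposition}\label{prop:capacity}
Let $f$ be measurable with $0\leq f\leq\lambda$. Suppose that
$A(B)\norm f_{L^n(B)}\leq P$ and $P\geq1$. Then every $F\in H^1(2B)$ satisfies
\[
 \av{f\one_{\{F\geq1\}}}_B\leq CP^{1-\theta}\Q_B(F).
\]
\end{proposition}
\begin{proof}
Rescale so that $B$ has radius one, and replace $f$ by $f\one_B$. Then
$\int f^n\leq P^n|B|$. Put $e=\Q_B(F)$. The case $e=0$ is trivial, and the
case $e\geq4^{1-n}$ follows from Lemma~\ref{lem:bochner}. Otherwise set
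\[
 K=P^{1+\frac\theta{n-1}}e^{-\frac1{n-1}},\qquad
 s^2=\frac{P^{1-\theta}}K=P^{-\frac{n\theta}{n-1}}e^{\frac1{n-1}}\leq\frac14.
\]
The large values of $f$ contribute at most
\[
 \int_{\{f>K\}}f\leq K^{1-n}P^n|B|=P^{1-\theta}e|B|.
\]
Cover $B$ by balls $B_a\subset2B$ of radius $s$, centered in $B$ and with
bounded overlap. We divide them into two classes.

Suppose that $F_{B_a}\leq1/2$. By \eqref{eq:poincare},
$|B_a\cap\{F\geq1\}|\leq Cs^2\int_{B_a}|\nabla F|^2$. On the union of these
balls, the integral of $f$ over $\{F\geq1\}\cap\{f\leq K\}$ is therefore at
most $CKs^2e|B|=CP^{1-\theta}e|B|$.

On each remaining ball, $|B_a|\leq C\int_{B_a}|F|^{2n/(n-1)}$. By
\eqref{eq:sobolev} on $2B$, their volumes sum to at most
$Ce^{n/(n-1)}|B|$. Volume comparison gives $A(B_a)\leq4A(B)$, so
Lemma~\ref{lem:bochner} gives $\int_{B_a}f\leq CP^{4/5}s^{-2}|B_a|$. These
balls thus contribute at most
\[
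 CP^{4/5}s^{-2}e^{\frac n{n-1}}|B|
 =CP^{\frac45+\frac{n\theta}{n-1}}e|B|\leq CP^{1-\theta}e|B|,
\]
because $4/5+2\theta=1-\theta$.
\end{proof}

\section{Sublinear estimates for curvature averages}\label{sec:sublinear}

\subsection{Summation over the levels of the potential}
Proposition~\ref{prop:mass} bounds the $L^n$ norm of $\lambda$ only where
the potential is bounded. The set where the potential is large has small
capacity, and Proposition~\ref{prop:capacity} applies to it.

\begin{lemma}\label{lem:layers}
Let $B$ be a ball, $\ell\geq\ell_0$ and
$\Sigma\geq\ell+\sum_{j=1}^\ell E(2^jB)$. Then every $F\in H^1(2B)$ satisfies
\begin{equation}\label{eq:layers}
 \av{\lambda\one_{\{F\geq1\}}}_B\leq
 C\Bigl(\frac\Sigma\ell\Bigr)^{1-\theta}
 \Bigl(\Q_B(F)+\frac{E(2B)}\Sigma\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $v=u_{2B}$ and $P=\Sigma/\ell\geq1$. By Lemma~\ref{lem:telescope},
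$u_{2^\ell B}\leq v+C\Sigma$ on $B$. The sum in \eqref{eq:mass} is at least
$\ell A(B)$. Hence Proposition~\ref{prop:mass} and \eqref{eq:algebra} give
\begin{equation}\label{eq:Ln-layer}
 A(B)\norm{\lambda\one_{\{v<2^k\Sigma\}}}_{L^n(B)}\leq C2^kP
 \qquad(k=0,1,2,\ldots).
\end{equation}
By Proposition~\ref{prop:capacity}, the set $\{v<\Sigma\}$ contributes at
most $CP^{1-\theta}\Q_B(F)$ to the left side of \eqref{eq:layers}.

For $k\geq0$ let $Y_k=\{2^k\Sigma\leq v<2^{k+1}\Sigma\}$ and
$F_k=\min(v/(2^k\Sigma),1)\in H^1_0(2B)$. Then $F_k=1$ on $Y_k$.
Lemma~\ref{lem:potential} and the Poincar\'e inequality for $H^1_0(2B)$ give
$\Q_B(F_k)\leq CE(2B)/(2^k\Sigma)$. Applying
Proposition~\ref{prop:capacity} to $\lambda\one_{Y_k}$ and $F_k$, we get
from \eqref{eq:Ln-layer}
\[
 \av{\lambda\one_{Y_k}}_B\leq C2^{-k\theta}P^{1-\theta}\frac{E(2B)}\Sigma.
\]
Summing over $k$ proves the lemma.
\end{proof}

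\subsection{The estimate on one ball}
The case $r'=2r$ of the next proposition is Theorem~\ref{thm:estimates}(i).

\begin{proposition}\label{prop:local}
For $x\in M$ and $0<r<r'\leq2r$,
\begin{equation}\label{eq:local}
 N(B(x,r))\leq C\Bigl(\frac r{r'-r}\Bigr)^{2n}
 \bigl(1+E(B(x,r'))\bigr)^{1-\theta}.
\end{equation}
\end{proposition}
\begin{proof}
Taking $F=1$ and $\ell=\ell_0$ in Lemma~\ref{lem:layers} gives
$N(B)\leq C(1+E(2^{\ell_0}B))^{1-\theta}$ for every ball. Rescale so that
$r=1$. Cover $B(x,1)$, with bounded overlap, by balls $B_a$ centered in it
and of radius $s=2^{-\ell_0}(r'-1)$. Then $2^{\ell_0}B_a\subset B(x,r')$,
and volume comparison gives $E(2^{\ell_0}B_a)\leq Cs^{2-2n}E(B(x,r'))$. Thus
\[
 \int_{B_a}\lambda\leq Cs^{-2n}|B_a|\bigl(1+E(B(x,r'))\bigr)^{1-\theta}.
\]
Sum over $a$.
\end{proof}

\subsection{Summation over scales}
Fix a ball $B_0$ containing a point where $\Ric>0$. For $i,T\geq0$ write
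\begin{equation}\label{eq:scales}
\begin{gathered}
 B_i=2^iB_0,\qquad A_i=A(B_i),\qquad N_i=N(B_i),\\
 E_i=E(B_i),\qquad\Phi_T=\sum_{i=0}^TE_i.
\end{gathered}
\end{equation}
The constant $C_0$ may depend on $M$ and $B_0$, and may vary from line to line.

\begin{lemma}\label{lem:lower}
For $T\geq\ell_0$ we have $\sum_{i=0}^TA_i\leq C_0\Phi_T$.
\end{lemma}
\begin{proof}
The function $u_{B_1}$ is bounded on $B_0$, and $\Phi_T\geq E_0>0$. So
Lemma~\ref{lem:telescope} gives $u_{B_T}<C_0\Phi_T$ on $B_0$. Apply
Proposition~\ref{prop:mass} with $D=C_0\Phi_T$, and use
$\int_{B_0}\rho^n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}\textup{(ii)}]
Put $\Sigma=\ell+\Phi_{T+\ell}$ and $P=\Sigma/\ell$. These values are
admissible in Lemma~\ref{lem:layers} for every $B_i$ with $i\leq T$. For
$i\geq1$ let $\delta_i=\delta(B_i)=\log(A_{i+3}/A_{i-1})$. We claim that
\begin{equation}\label{eq:recursion}
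 N_i\leq\frac12N_{i-1}
 +CP^{1-\theta}\Bigl(\delta_i+\frac{E_{i+1}}\Sigma\Bigr)
 \qquad(1\leq i\leq T).
\end{equation}
If $\delta_i\geq(\log2)/n$, this follows from \eqref{eq:layers} with $F=1$.
Otherwise
\[
 \frac{|B_{i-1}|}{|B_i|}=4^{-n}\Bigl(\frac{A_i}{A_{i-1}}\Bigr)^n
 \leq2\cdot4^{-n}\leq\frac18,
\]
so $B_{i-1}$ contributes at most $N_{i-1}/2$ to $N_i$. Take $F$ from
Lemma~\ref{lem:cone}. That lemma bounds the contribution of
$\{F<1\}\setminus B_{i-1}$, and Lemma~\ref{lem:layers} bounds the
contribution of $\{F\geq1\}$. This proves \eqref{eq:recursion}.

We also have $N_0\leq CP^{1-\theta}$ by \eqref{eq:layers}. Moreover,
\[
 \sum_{i=1}^T\delta_i\leq4\log\frac{A_{T+3}}{A_0}\leq4\log\frac{64A_T}{A_0},
 \qquad\sum_{i=1}^TE_{i+1}\leq\Sigma.
\]
Summing \eqref{eq:recursion} therefore gives
\begin{equation}\label{eq:sum-log}
 \sum_{i=0}^TN_i\leq CP^{1-\theta}\Bigl(1+\log\frac{A_T}{A_0}\Bigr).
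\end{equation}
Since $A_i$ is nondecreasing, Lemma~\ref{lem:lower} gives
$A_0\leq A_T\leq C_0\Phi_{T+\ell}/\ell$. It follows that
$P\leq C_0\Phi_{T+\ell}/\ell$, and that the last factor in
\eqref{eq:sum-log} is at most $C_0P^{\theta/2}$. As $1-\theta/2=29/30$,
this is \eqref{eq:global}.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is noncompact and not Ricci-flat. For large $r$ the right
side of \eqref{eq:pinching} is positive, so $\Ric>0$ at some point. Choose
$r_0\geq1$ such that $B_0=B(o,r_0)$ contains such a point and
\eqref{eq:pinching} holds for all $r\geq r_0$. We use the notation
\eqref{eq:scales}, and allow all constants to depend on $M$ and $B_0$. Set
\[
 \kappa_i=\min\Bigl\{\frac{\kappa(2^{i+1}r_0)}{2n},\frac1{i+1}\Bigr\},
 \qquad y_T=\sum_{i=0}^T\kappa_iE_i.
\]
The sequence $\kappa_i$ is nonincreasing. Taking the minimum with
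$1/(i+1)$ only truncates the terms of the Cauchy condensed series at one.
Hence \eqref{eq:dini} gives $\sum\kappa_i=\infty$. By \eqref{eq:pinching}
and \eqref{eq:algebra},
\begin{equation}\label{eq:discrete-pinching}
 N(B(o,r))\geq\kappa_iE(B(o,r))\qquad(2^ir_0\leq r\leq2^{i+1}r_0).
\end{equation}

We first bound $y_T$ from above. Fix $i$, and let
\[
 X_k=1+E\bigl(B(o,(2-2^{-k})2^ir_0)\bigr)\qquad(k\geq0).
\]
This sequence is bounded. By \eqref{eq:discrete-pinching} and
Proposition~\ref{prop:local},
$X_k\leq C\kappa_i^{-1}4^{nk}X_{k+1}^{1-\theta}$. Iterating gives
$E_i\leq X_0\leq C\kappa_i^{-1/\theta}=C\kappa_i^{-15}$. Since
$T+1\leq\kappa_T^{-1}$, we obtain
\begin{equation}\label{eq:y-upper}
 y_T\leq C(T+1)\kappa_T^{-14}\leq C\kappa_T^{-15}.
\end{equation}

Next, \eqref{eq:discrete-pinching} gives $y_T\leq\sum_{i\leq T}N_i$. By
Theorem~\ref{thm:estimates}(ii),
\[
 \Phi_j\geq c\,y_T^{30/29}\max\{j-T-\ell_0,0\}\qquad(j,T\geq0).
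\]
Thus the partial sums of $E_i$ dominate those of the sequence
$c\,y_T^{30/29}\one_{\{i>T+\ell_0\}}$. Because $\kappa_i$ is
nonincreasing, summation by parts gives
\begin{equation}\label{eq:y-lower}
 y_{T'}\geq c\,y_T^{30/29}\sum_{T+\ell_0<i\leq T'}\kappa_i
 \qquad(T'\geq T).
\end{equation}
As $y_0>0$ and $\sum\kappa_i=\infty$, it follows that $y_T\to\infty$.

For each integer $h\geq0$, let $T_h$ be the least $T$ with $y_T\geq2^h$.
If $T_{h+1}>T_h$, apply \eqref{eq:y-lower} with $T=T_h$ and
$T'=T_{h+1}-1$. Since $y_{T'}<2^{h+1}$,
\[
 \sum_{T_h+\ell_0<i<T_{h+1}}\kappa_i\leq C2^{-h/29}.
\]
By \eqref{eq:y-upper},
\[
 \sum_{T_h\leq i\leq T_h+\ell_0}\kappa_i\leq(\ell_0+1)\kappa_{T_h}
 \leq C2^{-h/15}.
\]
Summing both bounds over $h$ gives $\sum_{i\geq T_0}\kappa_i<\infty$, a
contradiction.
\end{proof}

Pointwise pinching near infinity is a special case. The next statement is
the vanishing assertion of \cite[Theorem~1.2]{Pang} without the hypothesis
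$\int_M\rho^n<\infty$.

\begin{corollary}\label{cor:exterior}
Let $M^n$, $n\geq2$, be a connected complete noncompact K\"ahler manifold
with $\Ric\geq0$, and let $\kappa$ be as in Theorem~\ref{thm:main}. If
$\Ric_{\min}\geq\kappa(d(o,\cdot))\Ric_{\max}$ on
$U=\{d(o,\cdot)>r_1\}$ for some $r_1\geq1$, then $\Ric=0$ on $U$.
\end{corollary}
\begin{proof}
Otherwise $U\cap B(o,r)$ carries a fixed positive fraction of
$\int_{B(o,r)}\Ric_{\max}$ for all large $r$. Then \eqref{eq:pinching}
holds with a positive multiple of $\kappa$, and Theorem~\ref{thm:main}
gives a contradiction.
\end{proof}

Sharpness of \eqref{eq:dini} follows from the rotationally symmetric
examples of Liu--Ni \cite{LiuNi} and Pang \cite[Theorem~1.2(ii)]{Pang}.
For completeness we give a short version of that construction.

\begin{proposition}\label{prop:examples}
Let $n\geq2$, and let $\kappa$ be positive and nonincreasing with
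$\int_1^\infty\kappa(r)\,dr/r<\infty$. There is a complete K\"ahler metric
on $\C^n$ with $\Ric>0$ satisfying \eqref{eq:pinching} for all large $r$.
\end{proposition}
\begin{proof}
Let $w:[0,\infty)\to(0,1]$ be smooth and equal to one near zero, with
$\int_1^\infty w(\tau)\,d\tau/\tau<\infty$. Put
\[
 p(\tau)=\exp\Bigl(-\int_\tau^\infty w(s)\frac{ds}s\Bigr),\qquad
 \psi(\tau)=\tau^{1-n}\int_0^\tau(n-p(s))s^{n-1}ds.
\]
Then $p$ is linear near zero, $\psi$ is smooth with $\psi'(0)=1$, and
$\tau/2\leq\psi\leq\tau$. With $t=\log|z|^2$, solve $d\tau/dt=\psi(\tau)$
so that $\tau/|z|^2\to1$ at the origin. Then $\tau$ is a smooth function
of $|z|^2$. A potential $\phi$ with $d\phi/dt=\tau$ defines a smooth
K\"ahler metric $\ddc\phi$ on $\C^n$. Its distance from the origin is
$\int_0^\tau(2\psi(s))^{-1/2}ds\in[\sqrt{2\tau},2\sqrt\tau]$, so it is
complete.

The Ricci potential $nt-\log(\tau^{n-1}\psi)$ has $t$-derivative $p(\tau)$.
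The Ricci eigenvalues are therefore $p/\tau$ and $p'=wp/\tau$. Hence
$\Ric>0$ and $\Ric_{\min}/\Ric_{\max}=w(\tau)$. The measure
$\Ric_{\max}\vol$ pushes forward to a multiple of
$p(\tau)\tau^{n-2}d\tau$, which has infinite mass.

The hypothesis on $\kappa$ lets us choose $w$ with
$w(\tau)\geq2\kappa(\sqrt\tau)$ for large $\tau$. Then
$\Ric_{\min}\geq2\kappa(r)\Ric_{\max}$ on $B(0,r)$ outside a fixed compact
set. For large $r$ that compact set carries less than half of
$\int_{B(0,r)}\Ric_{\max}$, and \eqref{eq:pinching} follows.
\end{proof}

\begin{remark}
The left side of \eqref{eq:pinching}, divided by the integral on the
right, is the mean of $\Ric_{\min}/\Ric_{\max}$ for the measure
$\Ric_{\max}\vol$ on $B(o,r)$. It cannot be replaced by the $L^s$ mean for
any $s>1$. Indeed, in the construction above we may take $w=1$ on the
intervals $[2^j,2^j(1+j^{-s})]$. The $L^s$ mean is then at least a
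positive multiple of $1/\log r$, a weight satisfying \eqref{eq:dini} at
infinity.
\end{remark}

\begin{remark}
We used $n\geq2$ in the exponent $1-1/n$ of \eqref{eq:holder} and
\eqref{eq:sobolev}, and in the factor $1/2$ of \eqref{eq:recursion}. For
$n=1$ the two eigenvalues coincide and the theorem is false. Monotonicity
of $\kappa$ is used in the summation by parts, because
Lemma~\ref{lem:lower} bounds only the partial sums of $E_i$ from below. We
have not decided whether it can be omitted.
\end{remark}

\end{document}
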